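# Universal Hall Response beyond a Single Band

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hall coefficient of $SU(M)$-symmetric flux ladders is known to take the classical value $R_{\rm H}=-1/n$ when only the lowest band is occupied. We prove that strong on-rung repulsion enforces this value with no condition on the bands. The law holds at every temperature, for any number of legs, for fermions and bosons, in traps and disorder, and at each instant of a nonlinear drive. It is exact at weak flux for impenetrable particles. At finite repulsion and flux we bound the error uniformly in system size and temperature. The Hall imbalance follows in closed form: for two legs it is the single-band value times $\tanh(t_y/T)$. For stationary states at any interaction strength, we show that the departure from $-1/n$ is exactly a contact correlator between bands.

---

The Hall coefficient of a classical conductor, $R_{\rm H}=-1/n$, counts its carriers. On a lattice this property is generally lost. Band curvature modifies $R_{\rm H}$ already for free particles [1], and interactions add corrections that are hard to compute [2]. It is therefore useful to know in which correlated systems the classical value survives.

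Ladders whose $M$ legs are internal atomic states [3] provide one such case. Greschner, Filippone and Giamarchi [4] found that $SU(M)$-symmetric ladders have $R_{\rm H}=-1/n$ and a constant Hall imbalance $\Delta_{\rm H}$ at zero temperature and weak flux, provided all particles occupy the lowest band. The Hall voltage was later studied numerically [5], and both quantities were measured with $^{173}$Yb [6,7]. These experiments were interpreted in terms of a single-band metal stabilized by repulsion. Temperature was included at mean-field level, and Ref. [6] calls for an exact treatment. Bosonization relates $R_{\rm H}$ to the charge stiffness when a single mode is gapless [8,9], and gives thermal corrections for bosonic ladders [9]. Galilean invariance also protects the classical value [8], but a lattice breaks it. For free fermions, deviations at large flux were analyzed in Ref. [10].

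In this Letter, we remove both the single-band and the zero-temperature conditions. We prove that $R_{\rm H}=-1/n$ in strongly repulsive ladders however the bands are thermally populated, with an error bound that survives the thermodynamic limit. We then derive an exact expression for the deviation from $-1/n$ in stationary states. Complete derivations are given in the Supplemental Material (SM).

We consider $L$ rungs and $M$ legs, with $\hbar=k_B=1$ and

$$
H=K_\chi+G(h)+UD+\sum_jV_jn_j+E_yP_y ,\qquad
K_\chi=-t\sum_j\big(a_j^\dagger e^{i\chi Y}a_{j+1}+{\rm H.c.}\big).\tag{1}
$$

Here $a_j$ collects the $M$ annihilation operators of rung $j$, and $n_j=a_j^\dagger a_j$. The flux per plaquette is $\chi$, the leg coordinate is $Y={\rm diag}[m-(M-1)/2]$, and $D=\frac12\sum_jn_j(n_j-1)$. For an $M\times M$ matrix $A$ we write $G(A)=\sum_ja_j^\dagger Aa_j$. The polarization is $P_y=G(Y)$ and the current is $J_x=-it\sum_j(a_j^\dagger e^{i\chi Y}a_{j+1}-{\rm H.c.})$.

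The transverse hopping $h$ is any Hermitian tridiagonal matrix that couples all neighboring legs, such as the uniform hopping $-t_y$. Its eigenstates $|p\rangle$ label the bands. Their energies are $\varepsilon_0<\dots<\varepsilon_{M-1}$, with smallest spacing $g$. The particles are fermions, or bosons with a cutoff $n_j\le n_{\max}$. The case $U=\infty$ means $n_j\le1$. Throughout, $C$ denotes constants that depend only on $M$ and $n_{\max}$.

We first follow the experimental protocol. An open ladder with $E_y=0$ is prepared in a canonical or grand-canonical Gibbs state at temperature $T=1/\beta$, with mean particle number $N$. The case $T=0$ is included as a limit. For times $\tau\ge0$ we apply arbitrary fields $V_j(\tau)$ and $E_y(\tau)$. We assume only that $|V_{j+1}-V_j|\le w$ at all times, which allows traps, disorder and strong tilts. The measured signal is $\delta P_y(\tau)=\langle P_y\rangle_\tau-\langle P_y\rangle_0$. Define the one-particle quantities

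$$
\nu_p=\frac{e^{-\beta\varepsilon_p}}{\sum_qe^{-\beta\varepsilon_q}},\qquad
\mathcal I_p=\sum_{q\ne p}\frac{|Y_{pq}|^2}{\varepsilon_p-\varepsilon_q},\qquad
\Gamma(s)=-2\sum_{p<q}|Y_{pq}|^2(\nu_p-\nu_q)\sin[(\varepsilon_q-\varepsilon_p)s].\tag{2}
$$

Our main result is that, for all $L$, $N$, $T$, $\chi$, $\tau$ and $U\ge t$,

$$
\boxed{\;\Big|\,\delta P_y(\tau)-\int_0^\tau\! ds\,\Gamma(\tau-s)\big[\chi\langle J_x\rangle_s+NE_y(s)\big]\Big|
\le CN\kappa\,t\theta\,[1+(t+w)\theta]\Big(\kappa+\frac tU+\sqrt d\Big).\;}\tag{3}
$$

Here $\theta=\tau+1/g$ and $\kappa=|\chi|+\max_s|E_y(s)|/t$, and $d=\max_{s\le\tau}\langle D\rangle_s/N$ is the double occupancy per particle. The current is the true current of the interacting ladder.

The double occupancy is measurable, and it can also be bounded. For a grand-canonical state with chemical potential $\mu$ and $U'=U+\min_jV_j(0^-)+\varepsilon_0-\mu>0$,

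$$
\sqrt d\le C\Big[\frac t{U'}+e^{-\beta U'/4}+(1+\lambda\tau)\frac tU\Big],\qquad \lambda=t+w+|\chi|\,\|h\|.\tag{4}
$$

Thus, at fixed $\mu$, $T$ and $\tau$, the signal in Eq. (3) is of order $N\kappa$ and the error is of order $N\kappa(\kappa+t/U)$, uniformly in $L$.

For $U=\infty$, Eq. (3) becomes an equality at first order in $\chi$ and $E_y$, at all times. The polarization then stays at its initial value if and only if

$$
E_y(\tau)=-\chi\,\frac{\langle J_x\rangle_\tau}{N},\qquad\text{that is,}\qquad R_{\rm H}=\frac{E_y}{\chi j_x}=-\frac1n,\tag{5}
$$

where $j_x=\langle J_x\rangle/LM$ and $n=N/LM$. This holds even for $T\gg\|h\|$, when all bands are almost equally populated.

The Hall imbalance $\Delta_{\rm H}=\delta P_y/\chi\langle J_x\rangle$ at $E_y=0$ follows by integrating Eq. (3) by parts. Up to terms that oscillate at the interband frequencies and vanish for slow drives,

$$
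\Delta_{\rm H}=2\sum_p\nu_p\mathcal I_p,\qquad\qquad \Delta_{\rm H}=-\frac{\tanh(t_y/T)}{4t_y}\quad(M=2).\tag{6}
$$

It is independent of density, statistics, trap and drive. At $T=0$ it reduces to the constant of Ref. [4], up to the normalization of $P_y$ and $J_x$.

The mechanism differs from that of Ref. [4]. At $U=\infty$ and $\chi=0$ the particles cannot pass each other, and their internal states decouple from their motion, as is well known for the Hubbard chain [11,12]. Band $p$ then carries the same fraction $\nu_p$ of the particles and of the current. One transverse field therefore cancels the Lorentz force in all bands at once. The difficulty is that finite $t/U$ and $\chi$ are extensive perturbations, so an expansion of the many-body state does not give bounds uniform in $N$. We instead follow the internal state of one particle, labeled by its rank along the ladder, and prove that it obeys approximate detailed balance during the drive.

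We now turn to stationary states, with no restriction on $U$. As in Refs. [2,4], we close the ladder into a ring, drive a current with an Aharonov–Bohm flux, and take $h$ symmetric under reflection of the legs. Consider stationary states which, as $\chi,E_y\to0$, tend to a state with definite band populations $N_p$. Let $J_p$ be its band currents and $J=\sum_pJ_p$. To first order,

$$
\langle P_y\rangle=2\sum_p\mathcal I_p\,(\chi J_p+E_yN_p).\tag{7}
$$

This extends the multiband free-fermion formula of Ref. [4] to any $U$.

Let $c_{b,p}$ be the current of band $p$ on the bond $(b,b+1)$, let $\bar n_{b,q}=(n_{b,q}+n_{b+1,q})/2$, and define

$$
O_{pq}=\sum_b\big(c_{b,p}\,\bar n_{b,q}-c_{b,q}\,\bar n_{b,p}\big).\tag{8}
$$

The continuity equations imply $N_qJ_p-N_pJ_q=L\langle O_{pq}\rangle$. This is an instance of Zamolodchikov's factorization [13], whose lattice form is due to Ref. [14]. Set $\bar{\mathcal I}=\sum_p\mathcal I_pN_p/N$. Whenever $J\bar{\mathcal I}\neq0$, combining the identity with Eq. (7) gives

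$$
nR_{\rm H}=-1-\frac{L}{NJ\bar{\mathcal I}}\sum_{p<q}(\mathcal I_p-\mathcal I_q)\langle O_{pq}\rangle .\tag{9}
$$

The operator $O_{pq}$ acts only when two particles of different bands share a bond and one of them hops. It vanishes if a single band is occupied, which is the regime of Ref. [4]. It also vanishes at $U=\infty$, whatever the populations. Equation (9) thus accounts for both universal regimes.

In between, the deviation is controlled by the double occupancy $d=\langle D\rangle/N$. With $\gamma=\max_p|\mathcal I_p|/|\bar{\mathcal I}|$,

$$
|nR_{\rm H}+1|\le C\gamma\,\frac{tL}{|J|}\sqrt d,\qquad\qquad
|nR_{\rm H}+1|\le C\gamma\,\frac LN\Big(\frac{tN}{\mathcal D}\Big)^{1/2}d^{1/4}.\tag{10}
$$

The first bound holds for every state covered by Eq. (9). The second holds in linear response about a nondegenerate ground state whose energy is locally minimal with respect to band-dependent Peierls phases. There $\mathcal D=\partial J/\partial\varphi>0$ is the stiffness, with $\varphi$ the phase per bond.

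For a unique ground state of $H-\mu N$ we have $d\le C(t/U')^2$. The deviation then vanishes at least as $U^{-1/2}$, as long as $\gamma$, $L/N$ and $tN/\mathcal D$ stay bounded. This applies to the partially polarized phase, where $\Delta_{\rm H}$ departs from its single-band value [4].

*In summary*, strong repulsion makes the Hall coefficient of synthetic ladders classical regardless of temperature and band populations, while the Hall imbalance acquires the thermal factor in Eq. (6). Measuring the two together would distinguish this regime from a single-band metal. Our bounds require weak flux and strong repulsion, and the error in Eq. (3) grows polynomially in time. They do not quantitatively control the parameters $\chi=0.32\pi$ and $U=6.56\,t$ of Refs. [6,7], nor do they address the finite-flux single-band law observed there.

---

# Supplemental Material

## I. Hall response in terms of band currents

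### A. Equation of motion

Define $J(A)=-it\sum_j(a_j^\dagger Aa_{j+1}-a_{j+1}^\dagger Aa_j)$. On a ring, the Aharonov–Bohm phase is included in the hopping. For bosons, all hopping operators are projected on $n_j\le n_{\max}$, and this projection commutes with every $G(A)$.

The interaction and the potential commute with $G(A)$, as in Larmor's theorem. For $\|A\|\le1$, expanding $e^{\pm i\chi Y}$ gives the operator-norm estimates

$$
[K_\chi,G(A)]=\chi J([Y,A])+O(\chi^2tN),\qquad J_x=J(1)+O(|\chi|tN).
$$

Hence $z_{pq}=\langle G(|p\rangle\langle q|)\rangle$ satisfies

$$
\dot z_{pq}=i(\varepsilon_p-\varepsilon_q)z_{pq}+i\chi\langle J(A_{pq})\rangle+iE_y\langle G(A_{pq})\rangle+O(\chi^2tN),\qquad A_{pq}=\big[Y,|p\rangle\langle q|\big],\tag{S1}
$$

and $\langle P_y\rangle=\sum_{pq}Y_{pq}z_{pq}$.

### B. Stationary states

Set $\dot z_{pq}=0$. To first order, the two averages in Eq. (S1) can be taken in the limiting state with definite $N_p$, where only diagonal elements of $A_{pq}$ contribute. For $p\neq q$ these are $(A_{pq})_{qq}=-(A_{pq})_{pp}=Y_{qp}$. Therefore

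$$
(\varepsilon_p-\varepsilon_q)z_{pq}=Y_{qp}\big[\chi(J_p-J_q)+E_y(N_p-N_q)\big].
$$

Reflection symmetry gives $Y_{pp}=0$. Summing over $p\ne q$ yields Eq. (7).

### C. Driven ladders

Let $\varrho=\sum_p\nu_p|p\rangle\langle p|$ and $\epsilon=[1+(t+w)\theta](\kappa+t/U+\sqrt d)$. In Sec. II we prove that, for $\|A\|\le1$ and $s\le\tau$, including $s=0^-$,

$$
\big|\langle G(A)\rangle_s-N\,{\rm tr}\,\varrho A\big|\le CN\epsilon,\qquad
\big|\langle J(A)\rangle_s-\langle J(1)\rangle_s\,{\rm tr}\,\varrho A\big|\le CtN\epsilon.\tag{S2}
$$

Since ${\rm tr}\,\varrho A_{pq}=(\nu_q-\nu_p)Y_{qp}$, Eq. (S1) becomes

$$
\dot z_{pq}=i(\varepsilon_p-\varepsilon_q)z_{pq}-i(\nu_p-\nu_q)Y_{qp}\,f+r_{pq},\qquad |r_{pq}|\le CN\kappa t\epsilon,\tag{S3}
$$

with $f=\chi\langle J_x\rangle+NE_y$.

On an open ladder $J_x=i[H,\sum_jjn_j]$, so $f=0$ in the initial Gibbs state. That state also has $\dot z_{pq}=0$. Hence $|z_{pq}(0)|\le CN\kappa t\epsilon/g$ for $p\ne q$. Integrating Eq. (S3) gives, for all $p$ and $q$,

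$$
z_{pq}(\tau)-z_{pq}(0)=-i(\nu_p-\nu_q)Y_{qp}\int_0^\tau ds\,e^{i(\varepsilon_p-\varepsilon_q)(\tau-s)}f(s)+O(N\kappa t\theta\epsilon).
$$

Multiplying by $Y_{pq}$ and summing proves Eq. (3).

For the "only if" part of Eq. (5), note that $\Gamma(0)=0$. Also $\Gamma'(0)<0$, because $|0\rangle$ is not an eigenvector of $Y$. Differentiating $\int_0^\tau\Gamma(\tau-s)f(s)\,ds=0$ twice gives a homogeneous Volterra equation of the second kind, whose only solution is $f=0$.

## II. Decoupling of the internal states at strong repulsion

We work at fixed $N$ and finite $\beta$, and remove these restrictions at the end.

### A. Locality estimates

Let $I$ run over intervals of at most three rungs, containing $N_I$ particles. Let $Q_I$ project on configurations with a multiply occupied rung in $I$. Then $\sum_I\langle Q_I\rangle\le C\langle D\rangle$.

*(i) Contact terms.* Suppose $X_I$ acts on $I$, conserves $N_I$, has norm at most $x$, and satisfies $(1-Q_I)X_I(1-Q_I)=0$. Then, in any state,

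$$
\Big|\sum_I\langle X_I\rangle\Big|\le Cx\sqrt{N\langle D\rangle}.\tag{S4}
$$

Indeed, let $\Theta_I$ project on $N_I\geq1$. Then $X_I=Q_IX_I\Theta_I+\Theta_I(1-Q_I)X_IQ_I$, so $|\langle X_I\rangle|\le2x\langle Q_I\rangle^{1/2}\langle \Theta_I\rangle^{1/2}$. Equation (S4) follows from the Cauchy–Schwarz inequality and $\sum_I\langle \Theta_I\rangle\le CN$.

*(ii) Terms attached to one particle.* Let $N_{<I}$ count the particles to the left of $I$. For $\alpha=1,\dots,N$, let $\Pi_I^\alpha$ project on $N_{<I}<\alpha\le N_{<I}+N_I$, meaning that the $\alpha$th particle lies in $I$. If $X_I=\Pi^\alpha_IX_I\Pi^\alpha_I$ and $\|X_I\|\le x$, then $X=\sum_IX_I$ obeys

$$
\|X\|\le Cx.\tag{S5}
$$

If moreover $X_I=Q_IX_IQ_I$, then

$$
\langle X^\dagger X\rangle+\langle XX^\dagger\rangle\le Cx^2q_\alpha,\qquad q_\alpha=\sum_I\langle\Pi_I^\alpha Q_I\rangle,\qquad\sum_\alpha q_\alpha\le C\langle D\rangle.\tag{S6}
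$$

To see this, split the intervals into six families of disjoint intervals. Within a family the $\Pi_I^\alpha$ are mutually orthogonal, so the sum is block diagonal. The last inequality uses $\sum_\alpha\Pi_I^\alpha=N_I\le C$.

### B. Operators acting on one particle

Let $\pi_j^\alpha$ project on $n_j=1$ and $N_{<j}=\alpha-1$, and define

$$
A^\alpha=\sum_j\pi^\alpha_j\,a_j^\dagger Aa_j .
$$

This operator applies $A$ to the $\alpha$th particle if that particle is alone on its rung, and gives zero otherwise. Thus $A^\alpha A'^\alpha=(AA')^\alpha$ and $\|A^\alpha\|\le\|A\|$. It commutes with all $n_j$, and $[G(h),A^\alpha]=[h,A]^\alpha$.

Split the zero-flux hopping as $K_0=K^{(1)}+K^{(2)}+K^{(3)}$, according to whether the two rungs of the bond hold one, two, or at least three particles. The term $K^{(1)}$ moves a lone particle to an adjacent empty rung. This preserves all ranks and internal states and produces no fermionic sign. Hence $[K^{(1)},A^\alpha]=0$.

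Similarly, the one-particle part of $J(A)$ equals $\sum_\alpha v_\alpha A^\alpha$, where $v_\alpha$ is the part of $J(1)$ that moves a lone $\alpha$th particle to an empty rung. The operator $v_\alpha$ is Hermitian and commutes with every $A^\alpha$. It satisfies $v_\alpha1^\alpha=v_\alpha$ and $\|v_\alpha\|\le2t$. Applying Eq. (S4) to the remaining terms gives, for $\|A\|\le1$,

$$
\Big|\Big\langle G(A)-\sum_\alpha A^\alpha\Big\rangle\Big|+\frac1t\Big|\Big\langle J(A)-\sum_\alpha v_\alpha A^\alpha\Big\rangle\Big|\le C\sqrt{N\langle D\rangle}.\tag{S7}
$$

Fix $\alpha$ and $q\ge1$, and set $B=(|0\rangle\langle q|)^\alpha$ and $\Omega=\varepsilon_q-\varepsilon_0\ge g$. We dress $B$ with the first step of the standard $t/U$ expansion [15]. Write $K^{(2)}=K^++K^-$ with $[D,K^\pm]=\pm K^\pm$, and let

$$
S=(K^+-K^-)/U,\qquad F=[S,B],\qquad\tilde B=B-F.
$$

Since $[UD,S]=K^{(2)}$ and $[D,B]=0$, we have $[UD,F]=[K^{(2)},B]$. Since $S$ commutes with $G(h)$, we have $[G(h),\tilde B]=-\Omega\tilde B$. With $V=\sum_jV_jn_j$, it follows that

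$$
[H,\tilde B]=-\Omega\tilde B+R,\qquad
R=[K^{(3)},B]-[K_0+V,F]+[K_\chi-K_0+E_yP_y,\tilde B].\tag{S8}
$$

The $j$th term of $B$ depends on the other rungs only through $N_{<j}$. It therefore commutes with every number-conserving bond operator that does not touch rung $j$. Consequently $F=\sum_bF_b$, where $F_b$ moves one particle across the bond $b$, requires particle $\alpha$ to be on that bond, and depends on the other rungs only through $N_{<b}$. In turn, $F_b$ commutes with the hopping on all bonds disjoint from $b$.

Every commutator in Eq. (S8) is thus a sum of type (ii). Equation (S5) gives

$$
\|F\|\le\frac{Ct}U,\qquad\|[K_0+V,F]\|\le\frac{Ct(t+w)}U,\qquad\|[K_\chi-K_0+E_yP_y,\tilde B]\|\le Ct\kappa .
$$

The second bound uses that one hop changes $V$ by at most $w$. Three particles on a bond force a multiply occupied rung, so Eq. (S6) applies to $[K^{(3)},B]$. Defining $\|R\|_s=\langle R^\dagger R\rangle_s^{1/2}+\langle RR^\dagger\rangle_s^{1/2}$, we obtain

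$$
\sum_\alpha\|R\|_s\le C\Big[\frac{Nt(t+w)}U+Nt\kappa+t\sqrt{N\langle D\rangle_s}\Big].\tag{S9}
$$

### C. Approximate detailed balance

We show that, for every operator $Z$ and all $\tau\ge0$,

$$
\big|\langle ZB\rangle_\tau-e^{-\beta\Omega}\langle BZ\rangle_\tau\big|\le\eta_\alpha\|Z\|,\qquad
\eta_\alpha=2\|F\|+\frac2g\|R\|_{0^-}+\int_0^\tau ds\,\|R\|_s.\tag{S10}
$$

Consider first the Gibbs state, with energies $\mathcal E_k$ and weights $\rho_k$. Put $\delta=\mathcal E_l-\mathcal E_k+\Omega$. Then $R_{lk}=\delta\,\tilde B_{lk}$ and $\rho_k=\rho_le^{\beta(\delta-\Omega)}$. We have

$$
|\rho_k-e^{-\beta\Omega}\rho_l|\le\frac{2|\delta|}{\Omega}(\rho_k+\rho_l).\tag{S11}
$$

For $|\delta|\ge\Omega/2$ this is immediate. For $|\delta|<\Omega/2$, the left side is at most $\rho_l\,\beta|\delta|e^{-\beta\Omega/2}\le2\rho_l|\delta|/e\Omega$. The absence of $\beta$ on the right of Eq. (S11) is what makes Eq. (3) uniform in temperature.

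By Eq. (S11) and the Cauchy–Schwarz inequality,

$$
\big|\langle Z\tilde B\rangle_0-e^{-\beta\Omega}\langle\tilde BZ\rangle_0\big|
\le\frac2\Omega\sum_{kl}(\rho_k+\rho_l)|Z_{kl}||R_{lk}|\le\frac2g\|Z\|\,\|R\|_{0^-}.\tag{S12}
$$

For $\tau>0$, note that $\tilde B$ has no explicit time dependence. In the Heisenberg picture, Eq. (S8) integrates to

$$
\tilde B(\tau)=e^{-i\Omega\tau}\Big[\tilde B+i\int_0^\tau ds\,e^{i\Omega s}R(s)\Big].
$$

Insert this in $\langle Z(\tau)\tilde B(\tau)\rangle_0-e^{-\beta\Omega}\langle\tilde B(\tau)Z(\tau)\rangle_0$. The first term is bounded by Eq. (S12), applied to $Z(\tau)$. The integrand is at most $\|Z\|\|R\|_s$, by the Cauchy–Schwarz inequality. Replacing $\tilde B$ by $B$ costs at most $2\|F\|\|Z\|$. This proves Eq. (S10).

### D. Proof of Eq. (S2)

From now on $\eta_\alpha$ denotes the maximum over $q$. Let $X$ be either $1$ or $v_\alpha/2t$, and choose $Z=X(|r\rangle\langle0|)^\alpha$ in Eq. (S10). Then $ZB=X(|r\rangle\langle q|)^\alpha$ and $BZ=\delta_{rq}X(|0\rangle\langle0|)^\alpha$, so

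$$
\big\langle X(|r\rangle\langle q|)^\alpha\big\rangle=\delta_{rq}\,e^{-\beta(\varepsilon_q-\varepsilon_0)}\big\langle X(|0\rangle\langle0|)^\alpha\big\rangle+O(\eta_\alpha).
$$

This holds for $q\ge1$ and all $r$, and complex conjugation extends it to $q=0$. Summing the diagonal cases gives $\langle X(|0\rangle\langle0|)^\alpha\rangle=\nu_0\langle X1^\alpha\rangle+O(\eta_\alpha)$. Hence, for $\|A\|\le1$,

$$
\langle XA^\alpha\rangle=\langle X1^\alpha\rangle\,{\rm tr}\,\varrho A+O(\eta_\alpha).
$$

Equation (S9) implies $\sum_\alpha\eta_\alpha\le CN\epsilon$. Summing over $\alpha$, and using Eq. (S7) for both $A$ and $1$, proves Eq. (S2).

For a grand-canonical state, we average over the sectors of fixed $N$ before maximizing over time. The average of $\sqrt{N\langle D\rangle_s}$ is at most the square root of the product of the averages, so Eq. (S2) is unchanged. The constants do not depend on $\beta$, so the bound passes to $T=0$. For $U=\infty$ the proof applies with $S=K^{(2)}=K^{(3)}=0$.

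### E. The order $1/U$ is attained

Take two fermions on two rungs, with $M=2$ and $V=\chi=0$. The low-lying levels are a triplet at $0,\pm2t_y$ and a singlet at $-4t^2/U+O(U^{-3})$. Therefore

$$
\frac{\langle N_0-N_1\rangle}{N}=\tanh(\beta t_y)\Big[1-\frac{\beta t^2}{U\cosh^2\beta t_y}+O(U^{-2})\Big].
$$

By Eq. (S1), this quantity replaces $\nu_0-\nu_1$ in the exact linear response to $E_y$. The error of order $\kappa/U$ in Eq. (3) therefore cannot be improved to a higher power of $1/U$.

## III. Double occupancy

### A. Initial state

For $k\ge2$, let $X=a_{j,p}\mathbb 1[n_j=k]$, where $a_{j,p}$ removes a particle of band $p$ from rung $j$. Then

$$
[H-\mu N,X]=-\Omega X+R,\qquad \Omega=U(k-1)+V_j+\varepsilon_p-\mu\ge U',\qquad R=[K_\chi,X].
$$

The operator $R$ has norm at most $Ct$ and annihilates states in which rungs $j-1$, $j$ and $j+1$ are empty. Hence $\langle R^\dagger R\rangle\le Ct^2\langle n_{j-1}+n_j+n_{j+1}\rangle$.

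Expand $\langle X^\dagger X\rangle$ in eigenstates of $H-\mu N$, with $\delta$ defined as in Sec. II C. Terms with $|\delta|\ge\Omega/2$ contribute at most $4\langle R^\dagger R\rangle/\Omega^2$. In the remaining terms, the Gibbs weight of the initial state is at most $e^{-\beta\Omega/2}$ times that of the final state. They contribute at most $e^{-\beta\Omega/2}\langle XX^\dagger\rangle\le Ce^{-\beta U'/2}\langle n_j\rangle$.

Summing over $j$, $p$ and $k$ gives

$$
d_0\equiv\langle D\rangle_0/N\le C\big[(t/U')^2+e^{-\beta U'/2}\big].\tag{S13}
$$

The same argument applies on a ring.

### B. Time evolution

Let $K'$ be the part of $K_\chi$ that changes $D$, and let $K''=K_\chi-K'$. Since $[P_y,K']=0$,

$$
\frac{d}{d\tau}\langle UD+K'\rangle=i\big\langle[K''+V+G(h),K']\big\rangle .
$$

Each local term of this commutator changes $D$ and has norm at most $Ct\lambda$. Here we use $\|[h,e^{i\chi Y}]\|\le C|\chi|\|h\|$. By Eq. (S4), the right side is at most $Ct\lambda N\sqrt d$ in magnitude, and $|\langle K'\rangle|\le CtN\sqrt d$.

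Integrating, and maximizing over time, gives

$$
d\le d_0+C(1+\lambda\tau)\frac tU\sqrt d,\qquad\text{so}\qquad\sqrt d\le\sqrt{d_0}+C(1+\lambda\tau)\frac tU.
$$

Together with Eq. (S13), this proves Eq. (4).

## IV. Contact formula on a ring

### A. Exact identity

Set $\chi=E_y=0$. Let $u$ be the odd, $L$-periodic function with $u(0)=0$ and $u(r)=r-L/2$ for $0<r<L$. It obeys

$$
u(r+1)-u(r)=1-\tfrac L2(\delta_{r,0}+\delta_{r,-1}).
$$

For $p\neq q$, define $W_{pq}=\sum_{j,l}u(j-l)\,n_{j,p}n_{l,q}=-W_{qp}$. This operator commutes with everything in $H$ except the hopping. When a particle of band $p$ hops from $b$ to $b+1$, $W_{pq}$ changes by

$$
\Delta W_{pq}=N_q-L\bar n_{b,q}.\tag{S14}
$$

Therefore

$$
i[H,W_{pq}]=N_q\sum_bc_{b,p}-N_p\sum_bc_{b,q}-L\,O_{pq}.
$$

The left side has zero mean in a stationary state, so $N_qJ_p-N_pJ_q=L\langle O_{pq}\rangle$. Translation invariance is not needed.

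Setting $\langle P_y\rangle=0$ in Eq. (7) gives

$$
nR_{\rm H}+1=-\frac{\sum_ps_pJ_p}{\bar{\mathcal I}J},\qquad s_p=\mathcal I_p-\bar{\mathcal I}.\tag{S15}
$$

Since $N\sum_ps_pJ_p=\sum_{p<q}(\mathcal I_p-\mathcal I_q)(N_qJ_p-N_pJ_q)$, Eq. (9) follows.

Every term of $O_{pq}$ is a hop on a bond holding at least two particles. Equation (S4) then gives $|\langle O_{pq}\rangle|\le CtN\sqrt d$, which is the first bound in Eq. (10).

### B. Linear response of the ground state

Give band $p$ an additional Peierls phase $\varphi_p$ per bond, and let $\mathcal E(\boldsymbol\varphi)$ be the ground-state energy at fixed $\{N_p\}$. At a local minimum the currents $J_p=\partial\mathcal E/\partial\varphi_p$ vanish. The Hessian $\mathsf D$ is then positive semidefinite.

A small common phase $\varphi$ produces $J_p=\varphi(\mathsf D\mathbf 1)_p$, so $\mathcal D=\mathbf 1^T\mathsf D\mathbf 1$. Equation (S15) and the Cauchy–Schwarz inequality give

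$$
|nR_{\rm H}+1|=\frac{|\mathbf s^T\mathsf D\mathbf 1|}{|\bar{\mathcal I}|\,\mathcal D}\le\frac1{|\bar{\mathcal I}|}\Big(\frac{\mathbf s^T\mathsf D\mathbf s}{\mathcal D}\Big)^{1/2}.\tag{S16}
$$

We bound $\mathbf s^T\mathsf D\mathbf s$ by a variational gauge transformation, in the spirit of Ref. [16]. Let $W=N^{-1}\sum_{p\neq q}s_pW_{pq}$. Because $\sum_ps_pN_p=0$, Eq. (S14) shows that a hop of band $p$ changes $W$ by $s_p-\xi_{b,p}$, where

$$
\xi_{b,p}=\frac LN\sum_q(s_p-s_q)\,\bar n_{b,q}.
$$

Conjugation by $e^{ixW}$ therefore replaces the phases $\varphi_p=xs_p$ by $x\xi_{b,p}$. These vanish unless a second particle is on the bond.

The mean of the transformed Hamiltonian in the unperturbed ground state is an upper bound on $\mathcal E(x\mathbf s)$, with equality at $x=0$. Comparing second derivatives at $x=0$ and using Eq. (S4), we find

$$
\mathbf s^T\mathsf D\mathbf s\le C\max_p\mathcal I_p^2\,(L/N)^2\,tN\sqrt d .
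$$

Inserting this in Eq. (S16) proves the second bound in Eq. (10).
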